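# Equidistribution on the Furstenberg boundary without proximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik and Maucourant proved that the orbits of a lattice on the Furstenberg boundary equidistribute along Riemannian balls, uniformly in the starting point. We give a short proof of the full theorem, for all lattices. It replaces proximality by an elementary compactness property of the boundary action, and its only dynamical input is mixing.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite center and no compact factors. Let $\Gamma$ be a lattice in $G$, not assumed irreducible or cocompact. Let $P$ be a minimal parabolic subgroup and put $Y=G/P$.

Let $X$ be the symmetric space of $G$, with $G$ acting on the right, and let $d$ be any invariant Riemannian metric on $X$. For $z\in X$, let $m_z$ be the unique probability measure on $Y$ invariant under the stabilizer of $z$. Fix $x,\tilde x\in X$ and put
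$$\Gamma_T(\tilde x)=\{\gamma\in\Gamma:\ d(x,\tilde x\gamma)<T\}.$$

**Theorem** (Gorodnik–Maucourant [GM, Theorem 1]). *For every $f\in C(Y)$,*
$$\lim_{T\to\infty}\frac1{|\Gamma_T(\tilde x)|}\sum_{\gamma\in\Gamma_T(\tilde x)}f(\gamma y)=\int_Y f\,dm_{\tilde x},$$
*uniformly in $y\in Y$.*

### Earlier proofs

Maucourant treated real hyperbolic spaces (see [GM]), and Gorodnik [G] treated norm balls in $\mathrm{SL}_n(\mathbb R)$. I know of two proofs for general $G$.

The proof in [GM] has three stages.

1. It shows that most elements of a large ball bring two given points of $Y$ close together ("strong proximality"). This uses a reduction to maximal parabolics, Tits's representations, and the concentration of the volume of balls away from the walls of the Weyl chamber.
2. It proves equidistribution in $\Gamma\backslash G$ for an auxiliary non-Haar measure on balls. This uses the Eskin–McMullen theorem [EM] on translates of orbits of a maximal compact subgroup.
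3. It uses the lattice point count of [DRS, EM] to deduce the theorem on average over $y$, and then removes the average by strong proximality.

Gorodnik and Oh [GO] prove a more general joint equidistribution theorem, stated for a fixed $y$. They use their strong wavefront lemma and a theorem of Shah that rests on Ratner's measure classification.

In related work, Gorodnik and Nevo count lattice points in bisectors with error terms, using a Lipschitz form of the Cartan decomposition [GN1]. They also obtain rates for norm balls and almost every starting point [GN2]. The recent boundary equidistribution result in [BBP] is deduced from [GO].

### What is new

The contribution of this note is a simpler proof of the same statement. The main observation is that two points of $Y$ never have to be compared. As $g$ and $y$ vary, the functions $v\mapsto f(gvy)$ form a relatively compact family in $L^1_{\mathrm{loc}}(G)$. Mixing is a weak convergence statement, and weak convergence of a bounded sequence is uniform on compact families. One smoothing of the orbit sum then gives the theorem.

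This removes stages 1 and 2 above, and the passage through an averaged theorem. The proof needs no wavefront lemma, unipotent dynamics, highest weight theory or estimate near the walls. The lattice point count is obtained as the case $f=1$. The strong proximality theorem of [GM] is neither used nor reproved.

The compactness statement, Lemma 1, is a version of Furstenberg's observation on limits of projective transformations [F]. Counting by smoothing and mixing goes back to Margulis's thesis; see [DRS, EM, GN1]. For completeness, the appendix gives the standard short proof of mixing. The whole argument therefore rests only on textbook structure theory.

## 2. Notation and standard facts

Let $K$ be the stabilizer of $x$, with Haar probability measure $dk$, and write $m(f)=\int_Y f\,dm_x$. Normalize the Haar measure of $G$, which is bi-invariant, so that $G/\Gamma$ has volume $1$. Put
$$|g|=d(x,xg),\qquad B_T=\{g\in G:|g|<T\},\qquad V(T)=\operatorname{vol}(B_T).$$
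Then $|gh|\le |g|+|h|$, $|g^{-1}|=|g|$ and $KB_T=B_T$.

The space $X$ is a Riemannian product of noncompact symmetric spaces $X_i$, one for each simple factor of $G$. Let $|g|_i$ be the distance between the projections of $x$ and $xg$ to $X_i$, and put
$$\tau(g)=\min_i|g|_i .$$
Thus $\tau(g)\to\infty$ means that $g$ tends to infinity in every simple factor.

Choose a Cartan subspace $\mathfrak a$ adapted to $K$ and a closed positive Weyl chamber $\mathfrak a^+$. Put $A^+=\exp\mathfrak a^+$, and let $\bar{\mathfrak n}$ be the sum of the negative root spaces. Minimal parabolic subgroups are conjugate, so we may take $P$ to be the one defined by the positive roots. We use the following facts; see [K, Chapters VI–VII] and [H, Chapter I, §5].

**(F1) Cartan decomposition.** $G=KA^+K$. The operators $\operatorname{Ad}(a)|_{\bar{\mathfrak n}}$, $a\in A^+$, form a bounded set, since they act on each negative root space by a scalar in $(0,1]$.

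**(F2) Transitivity.** $K$ acts transitively on $Y$. Hence $\int_K f(ky)\,dk=m(f)$ for every $y\in Y$.

**(F3) The open cell.** The map $Z\mapsto\exp(Z)P$ is a homeomorphism from $\bar{\mathfrak n}$ onto an open set $\Omega\subset Y$. The set $\exp(\bar{\mathfrak n})P$ has full Haar measure in $G$.

**(F4) Polar coordinates.** The formula $\|H\|=|\exp H|$ defines a Euclidean norm on $\mathfrak a$. For some $c>0$,
$$V(T)=c\int_{H\in\mathfrak a^+,\ \|H\|<T}\ \prod_{\alpha>0}\sinh\alpha(H)\,dH,$$
where the positive roots $\alpha$ are repeated according to multiplicity.

We also use mixing, in the following form, which holds for every lattice.

**(M) Howe–Moore** ([HM]; proved in the appendix). Let $\Phi$ be a bounded Borel function on $G/\Gamma$ with integral zero. Let $\psi$ be a bounded Borel function on $G$ with compact support. Then
$$\int_G\Phi(gv\Gamma)\,\psi(v)\,dv\longrightarrow0\qquad\text{as }\tau(g)\to\infty .$$

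## 3. Compactness and mixing

**Lemma 1.** *Any sequence $(g_n,y_n)$ in $G\times Y$ has a subsequence along which $g_nvy_n$ converges for almost every $v\in G$.*

*Proof.* Write $g_n=k_na_nl_n$ as in (F1). Pass to a subsequence along which
$$k_n\to k,\qquad l_n\to l,\qquad y_n\to y,\qquad \operatorname{Ad}(a_n)|_{\bar{\mathfrak n}}\to L\in\operatorname{End}(\bar{\mathfrak n}).$$
By (F3), for almost every $v$ we have $lvy=\exp(Z)P$ for some $Z\in\bar{\mathfrak n}$. Since $\Omega$ is open, for large $n$ we then have $l_nvy_n=\exp(Z_n)P$, with $Z_n\to Z$ in $\bar{\mathfrak n}$. As $a_n\in P$,
$$g_nvy_n=k_n\exp\big(\operatorname{Ad}(a_n)Z_n\big)P\longrightarrow k\exp(LZ)P.\qquad\square$$

**Lemma 2.** *Let $\Phi$ be as in (M), let $\phi\in C_c(G)$ and let $f\in C(Y)$. Then the bounded function*
$$E(g,y)=\int_G\Phi(gv\Gamma)\,\phi(v)\,f(gvy)\,dv$$
*tends to $0$ as $\tau(g)\to\infty$, uniformly in $y\in Y$.*

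*Proof.* Otherwise there are $g_n,y_n$ with $\tau(g_n)\to\infty$ and $\inf_n|E(g_n,y_n)|>0$. By Lemma 1 we may assume that $f(g_nvy_n)\to F(v)$ almost everywhere, for some bounded Borel function $F$. Write
$$E(g_n,y_n)=\int_G\Phi(g_nv\Gamma)\,\phi(v)F(v)\,dv+\int_G\Phi(g_nv\Gamma)\,\phi(v)\big(f(g_nvy_n)-F(v)\big)\,dv .$$
The first integral tends to $0$ by (M) with $\psi=\phi F$. The second tends to $0$ by dominated convergence. This is a contradiction. $\square$

## 4. Two properties of balls

**Lemma 3.**

(a) *There is $C>0$ such that $V(T+\varepsilon)\le e^{C\varepsilon}V(T)$ for all $T\ge1$ and $\varepsilon>0$.*

(b) *For each $R>0$, $\operatorname{vol}\{g\in B_T:\tau(g)<R\}=o(V(T))$ as $T\to\infty$.*

*Proof.* (a) Put $s=1+\varepsilon/T$, so that $1\le s\le e^\varepsilon$. For $t\ge0$, concavity gives $1-e^{-2st}\le s(1-e^{-2t})$, that is,
$$\sinh(st)\le s\,e^{(s-1)t}\sinh t .$$
Hence, for $H\in\mathfrak a^+$ with $\|H\|<T$,
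$$\sinh\alpha(sH)\le e^{(1+\|\alpha\|)\varepsilon}\sinh\alpha(H).$$
Substituting $H\mapsto sH$ in formula (F4) for $V(T+\varepsilon)=V(sT)$ proves (a), with $C=\dim\mathfrak a+\sum_{\alpha>0}(1+\|\alpha\|)$.

(b) Fix $i$ and write $X=X_i\times X'$, where $X'$ may be a point. The map $g\mapsto xg$ sends Haar measure to a product of invariant measures. Let $V_i$ and $V'$ be the corresponding volumes of balls in the two factors.

Fix $S>0$. For large $T$ we have $S^2+T^2\le(T+1)^2$, so $V_i(S)V'(T)\le V(T+1)\le e^CV(T)$. Therefore
$$\operatorname{vol}\{g\in B_T:|g|_i<R\}\le V_i(R)V'(T)\le e^C\,\frac{V_i(R)}{V_i(S)}\,V(T).$$
Since $V_i(S)\to\infty$ as $S\to\infty$, the left side is $o(V(T))$. Now sum over $i$. $\square$

## 5. Proof of the theorem

Choose $h\in G$ with $\tilde x=xh$. Then $\gamma\in\Gamma_T(\tilde x)$ if and only if $h\gamma\in B_T$. We show that for every $f\in C(Y)$,
$$S_T(y):=\sum_{\lambda\in h\Gamma\cap B_T}f(\lambda y)=\big(m(f)+o(1)\big)V(T).\tag{1}$$
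Here and below, $o(\cdot)$ refers to $T\to\infty$ and is uniform in $y$.

This suffices. Taking $f=1$ in (1) gives $|\Gamma_T(\tilde x)|\sim V(T)$. Applying (1) to the function $z\mapsto f(h^{-1}z)$ then gives the theorem, with limit measure $(h^{-1})_*m_x$. This measure is invariant under $h^{-1}Kh$, the stabilizer of $\tilde x$, so it equals $m_{\tilde x}$.

**Smoothing.** By linearity we may assume that $f>0$. Fix $\varepsilon>0$. Since $Y$ is compact, all $u$ in some neighborhood of the identity satisfy
$$|u|<\varepsilon\qquad\text{and}\qquad e^{-\varepsilon}f(z)\le f(uz)\le e^{\varepsilon}f(z)\quad\text{for all }z\in Y.$$
Choose $\phi\in C_c(G)$ supported in this neighborhood, with $\phi\ge0$ and $\int\phi=1$. Put
$$J_T(y)=\sum_{\lambda\in h\Gamma}\int_G\int_G\phi(u)\,\phi(v)\,\mathbf 1_{B_T}(u\lambda v^{-1})\,f(u\lambda y)\,du\,dv .$$
For $u,v\in\operatorname{supp}\phi$, the numbers $|u\lambda v^{-1}|$ and $|\lambda|$ differ by less than $2\varepsilon$. Comparing term by term gives
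$$e^{-\varepsilon}J_{T-2\varepsilon}(y)\le S_T(y)\le e^{\varepsilon}J_{T+2\varepsilon}(y).\tag{2}$$

**Changing variables.** The function $w\Gamma\mapsto\sum_{\gamma\in\Gamma}\phi(w\gamma h^{-1})$ belongs to $C_c(G/\Gamma)$ and has integral $\int_G\phi=1$. Thus
$$\sum_{\lambda\in h\Gamma}\phi(w\lambda^{-1})=1+\Phi(w\Gamma),$$
where $\Phi$ is bounded and continuous with integral zero. In $J_T(y)$, replace the variable $u$ by $g=u\lambda v^{-1}$. Then $u=gv\lambda^{-1}$ and $u\lambda y=gvy$, so
$$J_T(y)=\int_G\phi(v)\int_{B_T}f(gvy)\,dg\,dv+\int_{B_T}E(g,y)\,dg,\tag{3}$$
with $E$ as in Lemma 2.

**Evaluating the two terms.** By $KB_T=B_T$ and (F2), for every $z\in Y$,
$$\int_{B_T}f(gz)\,dg=\int_{B_T}\int_Kf(kgz)\,dk\,dg=m(f)V(T).$$
So the first term of (3) is exactly $m(f)V(T)$.

For the second term, let $\eta>0$. Lemma 2 gives $R$ such that $|E(g,y)|\le\eta$ for all $y$ whenever $\tau(g)\ge R$. Since $E$ is bounded, Lemma 3(b) shows that the second term has absolute value at most $\eta V(T)+o(V(T))$. As $\eta$ is arbitrary,
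$$J_T(y)=\big(m(f)+o(1)\big)V(T).$$

Inserting this in (2) and using Lemma 3(a), we obtain
$$e^{-(1+2C)\varepsilon}\,m(f)-o(1)\ \le\ \frac{S_T(y)}{V(T)}\ \le\ e^{(1+2C)\varepsilon}\,m(f)+o(1).$$
Since $\varepsilon$ is arbitrary, this proves (1), and hence the theorem. $\blacksquare$

## Appendix. Proof of (M)

This is the standard argument with Mautner's phenomenon and normal operators; see [Mo, §11.2] and [C].

Let $\pi$ be the representation of $G$ on the functions of integral zero in $L^2(G/\Gamma)$. It has no nonzero invariant vector, because $G$ acts transitively. The integral in (M) equals $\int_{G/\Gamma}\Phi(gz)\Psi(z)\,dz$, where $\Psi(v\Gamma)=\sum_\gamma\psi(v\gamma)$ is bounded. So it is enough to show that $\pi(g)\to0$ weakly as $\tau(g)\to\infty$.

By (F1), compactness of $K$ and weak compactness of the unit ball of operators, this reduces to the following claim: *if $a_n\in A^+$, $\tau(a_n)\to\infty$ and $\pi(a_n)\to Q$ weakly, then $Q=0$.*

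Pass to a subsequence along which $\alpha(\log a_n)$ converges in $[-\infty,\infty]$ for every root $\alpha$. Let $\mathfrak u^\pm$ be the sum of the root spaces for which the limit is $\pm\infty$. The remaining root spaces and the centralizer of $\mathfrak a$ normalize both $\mathfrak u^+$ and $\mathfrak u^-$. Hence the subalgebra generated by $\mathfrak u^+$ and $\mathfrak u^-$ is an ideal. Since $\tau(a_n)\to\infty$, it meets every simple ideal nontrivially, so it is the whole Lie algebra. Thus $\exp\mathfrak u^+$ and $\exp\mathfrak u^-$ generate $G$.

For $u\in\exp\mathfrak u^+$ we have $a_n^{-1}ua_n\to e$. Taking weak limits in
$$\pi(u)\pi(a_n)=\pi(a_n)\pi(a_n^{-1}ua_n)$$
gives $\pi(u)Q=Q$. Since $\pi(a_n^{-1})\to Q^*$ weakly, the same argument gives $\pi(u)Q^*=Q^*$ for $u\in\exp\mathfrak u^-$.

Finally, $Q$ commutes with every $\pi(a_n^{-1})$, and hence with $Q^*$. The range of $QQ^*=Q^*Q$ is therefore fixed pointwise by both $\exp\mathfrak u^+$ and $\exp\mathfrak u^-$, and so by $G$. Hence $Q^*Q=0$, and $Q=0$. $\square$
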